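\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\per}{\operatorname{per}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rmk}{\medskip\noindent\textbf{Remark}.}{\par\medskip}
\newenvironment{exm}{\medskip\noindent\textbf{Example}.}{\par\medskip}

\title[]{Single-minus gravitons, Ward identities and permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We answer two questions of Guevara, Lupsasca, Skinner, Strominger and Weil on single-minus graviton tree amplitudes in general half-collinear kinematics. The first is whether $w_{1+\infty}$ symmetry fixes these amplitudes. We show that the soft Ward identities do not, but that they integrate to an identity in a group which does. The second is whether the general amplitude can be simplified. We prove that it requires exponentially many products of brackets, that it computes the permanent, and that evaluating it is $\#$P-hard even for unary input. In particular there is no formula of Hodges type unless $\mathrm{VP}=\mathrm{VNP}$.
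\end{abstract}

\maketitle

\section{Introduction}

Guevara, Lupsasca, Skinner, Strominger and Weil \cite{gluon, grav} found that tree amplitudes with a single negative helicity do not vanish in split signature. They are distributions supported on the ``half-collinear'' locus, where all angle brackets are zero. For $n$ gravitons the coefficient of this distribution is a function $M$ of square spinors
\begin{equation*}
\la_1,\dots,\la_n\in\R^2,\qquad \la_1+\dots+\la_n=0
\end{equation*}
(we drop the customary tilde). It is given in \cite{grav} by a Berends--Giele recursion involving nested sums over trees. We recall this recursion in section \ref{BGsection} and take it as the definition of $M$.

Let $I=\{1,\dots,n-1\}$ label the legs of positive helicity. We write $[\la,\la']=\det(\la,\la')$, and for sets of legs $\la_A=\sum_{a\in A}\la_a$ and $[A,B]=[\la_A,\la_B]$. The kinematics is \emph{generic} if $[A,B]\neq0$ whenever $A,B$ are disjoint, nonempty and do not exhaust the $n$ legs. A \emph{chamber} is a connected component of the generic set. On each chamber $M$ is a homogeneous polynomial of degree $n-2$ in the brackets $[i,j]$, which we call a \emph{chamber polynomial}.

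On a special union of chambers, the ``decay region'', it is shown in \cite{grav} that
\begin{equation}\label{product}
M=\prod_{a=1}^{n-2}\Big(\frac12\sum_{j=1}^n|[a,j]|\Big),
\end{equation}
and that this product is generated by the $Lw_{1+\infty}$ Ward identity
\begin{equation}\label{linearWard}
M=\frac12\sum_{i\neq s}|[s,i]|\,M^{(i)}.
\end{equation}
Here $s$ is a soft leg, and $M^{(i)}$ is the $(n-1)$-point amplitude with $s$ deleted and $\la_i$ replaced by $\la_i+\la_s$. The model for this is the MHV amplitude, where a similar identity generates Hodges' determinant \cite{ghm, hodges}. Two questions are left open in \cite{grav}: whether the symmetry fixes $M$ in general kinematics (Section II.C), and whether the general solution can be simplified (Introduction; see footnote 4 for the issue of a Hodges formula).

There has been progress on related problems. Guevara, Lupsasca, Maldacena and Strominger \cite{glms} used matrix theory to relate $M$ to a BPS index considered by Sen. They checked the relation in a special region, and showed by wall-crossing that the index satisfies the tower of soft theorems in every regime. The use of wall-crossing for these amplitudes is thus due to them. Zhang \cite{zhang} studied the complexity of the usual, rational gluon and graviton tree amplitudes, which vanish in the single-minus sector.

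Here we answer both questions. Call a leg $s$ \emph{soft} if
\begin{equation}\label{soft}
[B,C]\,[B\cup\{s\},C]>0
\end{equation}
whenever $B,C$ are disjoint nonempty sets of the other legs which do not exhaust them. This condition is constant on chambers, and it holds when $\la_s$ is small and the other legs are close to a fixed generic configuration.

\medskip\noindent\textbf{Theorem A.} (Theorem \ref{WardThm}, Lemmas \ref{softLemma} and \ref{ambiguity}). \emph{The function $M$ extends continuously to all kinematics. Moreover:}
\begin{enumerate}
\item \emph{The identity \eqref{linearWard} holds whenever $n\geq4$ and $s\in I$ is soft.}
\item \emph{For $n\geq6$ the soft identities do not determine $M$ from the lower amplitudes. There is a nonzero continuous function, symmetric in all $n$ legs and homogeneous polynomial of degree $n-2$ in the brackets on each chamber, which vanishes whenever some leg is soft.}
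\item \emph{The soft identities are consequences of a single identity \eqref{groupWard} in a group obtained by exponentiating $w_{1+\infty}$. This identity holds in all kinematics and determines $M$, with no analyticity assumption.}
\end{enumerate}
Part (1) is the counterpart for $M$ of the soft theorems obtained in \cite{glms} for the index. Part (3) gives a way to compute $M$ with $O(n3^n)$ operations (Corollary \ref{algorithm}). Our second result limits further simplification.

\medskip\noindent\textbf{Theorem B.} (Theorems \ref{productThm}, \ref{permanentThm} and \ref{unaryThm}).
\begin{enumerate}
\item \emph{For $n=264d+88$, $d\geq1$, some chamber polynomial is not a sum of fewer than $2^d$ products of linear combinations of brackets.}
\item \emph{For $n=N^2+3$, $N\geq2$, the $N\times N$ permanent is a linear combination of at most $4n$ affine specializations of chamber polynomials. So, unless $\mathrm{VP}=\mathrm{VNP}$ over $\R$, the chamber polynomials have no arithmetic circuits of size $n^{O(1)}$, even with divisions.}
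\item \emph{Evaluating $M$ at integer spinors, written in unary, is $\#$P-hard.}
\end{enumerate}
Part (1) is unconditional, and rules out a short sum of terms like \eqref{product}. Part (2) applies to any determinant of polynomial size whose entries and prefactor are rational expressions of polynomial size, even if a different one is chosen in each chamber.

\begin{exm} Let $\la_1=(1,0)$, $\la_2=(2,0)$, $\la_3=\la_4=(0,1)$, $\la_5=(-3,-2)$. By Lemma \ref{halfplane} and continuity, $M$ receives contributions from the two paths $1,3,2,4$ and $1,4,2,3$, each of weight $4$. So $M=8$. Using the four-point amplitude
\begin{equation*}
\tfrac12\big(|[1,2][3,4]|+|[1,3][2,4]|+|[1,4][2,3]|\big)
\end{equation*}
(\cite{grav} equation (37)), the right hand side of \eqref{linearWard} is $\frac12(6+6+8)$ for $s=1,3,4$, and $\frac12(8+8+4)$ for $s=2$. Thus without softness \eqref{linearWard} can fail for every $s\in I$ at once.
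\end{exm}

In section \ref{BGsection} we insert a stability parameter in the recursion and compute the resulting jumps. In section \ref{WardSection} we assemble these jumps into a scattering diagram in the plane, as in \cite{gps}, and prove Theorem A. Section \ref{lowerSection} contains the proof of Theorem B.

\section{The Berends--Giele recursion}\label{BGsection}

Fix generic kinematics and a nonempty subset $S\subset I$. Functions $\theta\colon S\to\R$ are extended additively to subsets. We call $\theta$ \emph{regular} if $\theta(S)=0$ and $\theta(A)\neq0$ for $\emptyset\neq A\subsetneq S$. An example is $\theta^S(a)=[a,S]$, since $\theta^S(A)=[A,S\setminus A]$.

Let $P$ be a partition of $S$, and $T$ a tree whose vertices are the blocks of $P$. For an edge $e=XY$ let $A_e\subset S$ be the union of the blocks in the component of $T\setminus e$ which contains $X$. With $\Theta$ the Heaviside function, set
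\begin{equation*}
W_P(\theta)=\sum_T\ \prod_{e=XY}|[X,Y]|\ \Theta\big(\theta(A_e)\,[X,Y]\big)
\end{equation*}
for regular $\theta$. Each factor is unchanged when $X,Y$ are interchanged, and $W_P=1$ if $P$ has one block. The retarded and advanced vertices of \cite{grav} are $W_P(-\theta^S)$ and $W_P(\theta^S)$. Now put
\begin{equation}\label{Omega}
\Omega_S(\theta)=\sum_P W_P(\theta)\prod_{X\in P}\bar M_X,
\end{equation}
summing over all partitions of $S$. The numbers $\bar M_S$ and $M_S$ are defined, by induction on $|S|$, by
\begin{equation}\label{recursion}
\Omega_S(-\theta^S)=\delta_{|S|,1},\qquad M_S=\Omega_S(\theta^S).
\end{equation}
These are equations (28)--(33) of \cite{grav}. To compare, note that the retarded vertex vanishes for two blocks, and subtract the first equation in \eqref{recursion} from the second. We have $M_{\{a\}}=1$. For $|S|\geq2$, $M_S$ is the amplitude with legs $(\la_a)_{a\in S}$ and $-\la_S$. In particular $M=M_I$.

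\begin{lem}\label{jump} Let $S=A\sqcup B$, and suppose that $A,B$ are the only proper nonempty subsets on which $\theta$ vanishes. Let $\theta_\pm$ be regular, sufficiently close to $\theta$, with $\pm\theta_\pm(A)>0$. Then
\begin{equation*}
\Omega_S(\theta_+)-\Omega_S(\theta_-)=[A,B]\ \Omega_A(\theta|_A)\ \Omega_B(\theta|_B).
\end{equation*}
\end{lem}
\begin{proof} A term $(P,T)$ of \eqref{Omega} changes only if some edge of $T$ separates $A$ from $B$, and such an edge is unique. These terms correspond bijectively to a term for $A$, a term for $B$, and blocks $X\subset A$, $Y\subset B$ to be joined. The factor of the edge $XY$ jumps by
\begin{equation*}
|[X,Y]|\,\big(\Theta([X,Y])-\Theta(-[X,Y])\big)=[X,Y].
\end{equation*}
Since $\theta(A)=\theta(B)=0$, every other edge has the same factor as in $\Omega_A(\theta|_A)$ or $\Omega_B(\theta|_B)$, whatever $X,Y$ are. Finally $\sum_{X,Y}[X,Y]=[A,B]$.
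\end{proof}

\begin{rmk} The technique of reading tropical vertices off the jumps of a sum over decorated trees appears, for iterated integrals, in \cite{fs}. In the language of \cite{ap, ab}, the first equation in \eqref{recursion} says that the attractor invariants of $\Omega$ are trivial.
\end{rmk}

\section{Ward identities and tropical curves}\label{WardSection}

In the basis of plane waves, $w_{1+\infty}$ has the bracket $\{w(\la),w(\la')\}=[\la,\la']\,w(\la+\la')$. The loop variable of $Lw_{1+\infty}$ is the same for all legs on the half-collinear locus, so it will not appear. Introduce commuting parameters $t_a$, $a\in I$, with $t_a^2=0$. Let $\g$ be the real span of the elements $w_A=w(\la_A)\prod_{a\in A}t_a$ for $\emptyset\neq A\subset I$. Then
\begin{equation*}
\{w_A,w_B\}=\begin{cases}[A,B]\,w_{A\cup B}&\text{if }A\cap B=\emptyset,\\ 0&\text{otherwise.}\end{cases}
\end{equation*}
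So $\g$ is nilpotent, and the Baker--Campbell--Hausdorff formula defines a group $\exp\g$.

A \emph{ray} is either a pair $(A,+)$ with $\emptyset\neq A\subset I$, or a pair $(\{a\},-)$ with $a\in I$. The ray $\rho=(A,\pm)$ has \emph{support} $A$ and \emph{direction} $\pm\la_A$, and we put $w_\rho=w_A$. An order $\rho_1<\dots<\rho_L$ of the rays is \emph{admissible} if it lists them counterclockwise, starting from some half-line. Ties are broken arbitrarily, and rays with zero direction are placed anywhere. Given real numbers $y=(y_A)$, we give $(A,+)$ the weight $y(A,+)=y_A$ and $(\{a\},-)$ the weight $-1$. Consider the equation
\begin{equation}\label{groupWard}
G(y):=\exp\big(y(\rho_L)\,w_{\rho_L}\big)\cdots\exp\big(y(\rho_1)\,w_{\rho_1}\big)=1.
\end{equation}

\begin{thm}\label{WardThm} The functions $M_A$ extend continuously to all of $(\R^2)^I$. For any kinematics and any admissible order, $y_A=M_A$ is the unique solution of \eqref{groupWard}.
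\end{thm}
\begin{proof} The coefficient of $w_S$ in $\log G(y)$ is $y_S-\delta_{|S|,1}$ plus a polynomial in the brackets and the $y_A$ with $A\subsetneq S$. So there is a unique solution, and for a fixed order it is polynomial in the brackets. It does not depend on the admissible order. Indeed rays with the same direction commute, rays with zero direction are central, and changing the initial half-line conjugates $G$.

The solution is also continuous. Given a convergent sequence of kinematics, start from a half-line which contains no nonzero direction of the limit. Any subsequence has a further subsequence with a constant admissible order, and that order is admissible for the limit. It remains to identify the solution with $(M_A)$ for generic kinematics.

\smallskip\noindent\textbf{Construction of a scattering diagram.} Choose $\mu\in\R^I$. For $x\in\R^2$ set $\theta_x(a)=[\la_a,x]-\mu_a$, and let
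\begin{equation*}
L_S=\{x\in\R^2:\theta_x(S)=0\}.
\end{equation*}
This is a line, which we orient by $\la_S\neq0$. For $\mu$ outside finitely many hyperplanes these lines are distinct, and three of them have no common point if the corresponding indicator vectors are linearly independent. We fix such a $\mu$.

A two-dimensional subspace of $\R^I$ projects injectively to some pair of coordinates. So it contains at most three nonzero $0/1$ vectors, and if there are three then one is the sum of the other two. Since $\theta_x$ is additive, the lines through a crossing point are therefore either
\begin{itemize}
\item[(i)] $L_A,L_B$, where $A\cap B\neq\emptyset$ and neither set contains the other, or
\item[(ii)] $L_A,L_B,L_{A\cup B}$, where $A\cap B=\emptyset$ and, say, $[A,B]>0$.
\end{itemize}
Give a point $x\in L_S$ the weight $\Omega_S(\theta_x|_S)$. This is defined and locally constant away from the lines $L_A$ with $A\subsetneq S$. On $S$ we have
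\begin{equation}\label{flow}
\theta_{x+t\la_S}=\theta_x+t\,\theta^S.
\end{equation}
At a point of type (i) no weight changes. At a point of type (ii) the weights $\Omega_A,\Omega_B$ of $L_A,L_B$ do not change. By Lemma \ref{jump} and \eqref{flow}, the weight of $L_{A\cup B}$ increases there by $[A,B]\,\Omega_A\Omega_B$ in the positive direction.

\smallskip\noindent\textbf{Consistency.} To a path transverse to the lines and avoiding the crossing points we attach an ordered product, with later factors on the left. Crossing $L_S$ at $x$ with velocity $v$ contributes $\exp(\pm\Omega_S(\theta_x|_S)\,w_S)$, with the sign of $[\la_S,v]$. A small counterclockwise loop around a point of type (i) gives $1$, because $w_A,w_B$ commute. Around a point of type (ii), put $\alpha=\Omega_Aw_A$, $\beta=\Omega_Bw_B$. As $w_{A\cup B}$ commutes with both, the loop gives
\begin{equation*}
e^{-\beta}e^{-\alpha}e^{\beta}e^{\alpha}\,\exp\big([A,B]\,\Omega_A\Omega_B\,w_{A\cup B}\big)=e^{-\{\alpha,\beta\}}e^{\{\alpha,\beta\}}=1.
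\end{equation*}
Hence every loop gives $1$. A large circle meets $L_S$ near the directions $\la_S$ and $-\la_S$. By \eqref{flow} and \eqref{recursion} the weights there are $M_S$ and $\delta_{|S|,1}$. So the product along this circle is $G(y)$ with $y_A=M_A$.
\end{proof}

\begin{rmk} The proof expresses $M$ as a count of rational tropical curves with incoming ends on the lines $L_{\{a\}}$, each vertex being weighted by $|[A,B]|$. The relation between such counts and ordered products is due to Gross, Pandharipande and Siebert (\cite{gps} Section 2). When the $\la_a$, $a\in I$, lie in a half-plane, \eqref{groupWard} has the form of the Kontsevich--Soibelman wall-crossing formula \cite{ks}.
\end{rmk}

\begin{cor}\label{algorithm} Let $y_A=M_A$. For all $\kappa\in\R^2$ and nonempty $S\subset I$,
\begin{equation}\label{explicitWard}
\sum\ \prod_{j=1}^k y(\rho^j)\,\big[\la_{A_j},\,\kappa+\la_{A_1}+\dots+\la_{A_{j-1}}\big]=0,
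\end{equation}
summing over chains of rays $\rho^1<\dots<\rho^k$ whose supports $A_1,\dots,A_k$ partition $S$. For generic kinematics $M$ can be computed with $O(n3^n)$ arithmetic operations and comparisons.
\end{cor}
\begin{proof} Consider a vector space with basis $v_C$, $C\subset I$. Let $w_Av_C=[\la_A,\kappa+\la_C]\,v_{A\cup C}$ if $A\cap C=\emptyset$, and $w_Av_C=0$ otherwise. This is a representation of $\g$, since
\begin{equation*}
[\la',\xi][\la,\xi+\la']-[\la,\xi][\la',\xi+\la]=[\la,\la'][\la+\la',\xi].
\end{equation*}
Each $w_A$ acts with square zero, and \eqref{explicitWard} is the coefficient of $v_S$ in $G(y)v_\emptyset=v_\emptyset$.

Now sort the rays and choose $\kappa$ parallel to none of them. For $\ell=2,\dots,n-1$ compute $G(y)v_\emptyset$ with $y_A=M_A$ if $|A|<\ell$ and $y_A=0$ otherwise. By \eqref{explicitWard} the coefficient of $v_S$ is $-[\la_S,\kappa]M_S$ when $|S|=\ell$. A factor with support $A$ changes at most $2^{|I\setminus A|}$ coordinates, so each $\ell$ costs $O(3^n)$.
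\end{proof}

We now recover the soft identities. Write $t_+=\max(t,0)$.

\begin{lem}\label{softLemma} If $n\geq4$ and $s\in I$ is soft then
\begin{equation*}
M=\sum_{i\neq s}[i,s]_+M^{(i)}=\sum_{i\neq s}[s,i]_+M^{(i)}.
\end{equation*}
In particular \eqref{linearWard} holds.
\end{lem}
\begin{proof} A reflection of $\R^2$ preserves all amplitudes and changes the sign of all brackets, so it is enough to prove the first equality. By continuity we may assume that the kinematics is generic. Put $H=I\setminus\{s\}$, write $Bs=B\cup\{s\}$, and start all orders from the direction $\la_s$. For $\emptyset\neq B\subset H$, genericity and \eqref{soft} give
\begin{itemize}
\item[$(*)$] the segment from $\la_B$ to $\la_B+\la_s$ meets neither $\R\la_s$ nor any line $\R\la_C$ with $\emptyset\neq C\subset H\setminus B$.
\end{itemize}
Rays with overlapping supports commute. So by $(*)$ we can move the factor of $(Bs,+)$ in \eqref{groupWard} next to that of $(B,+)$, and merge the two. The identity becomes $G''e^{-w_s}G'e^{w_s}=1$. Here $G'$ and $G''$ are products over the rays of $H$ whose direction $\xi$ has $[\la_s,\xi]>0$ and $[\la_s,\xi]<0$ respectively. The conjugation replaces each exponent $X$ in $G'$ by $X-\{w_s,X\}$. We find that the ordered product $\Pi(u)$, over the rays of $H$, of the exponentials of
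\begin{equation*}
X_{(B,+)}=M_Bw_B+u_Bw_{Bs},\qquad X_{(\{a\},-)}=-w_{\{a\}}-[a,s]_+w_{\{a,s\}}
\end{equation*}
equals $1$ when $u_B=M_{Bs}-[s,B]_+M_B$. By triangularity, as before, $\Pi(u)=1$ has only one solution.

For $a\in H$ let $\g^{(a)}$ and $M^{(a)}_B$ be the Lie algebra and the amplitudes attached to $H$ when $\la_a$ is replaced by $\la_a+\la_s$. By $(*)$, the identity \eqref{groupWard} for these shifted spinors remains true if the rays are listed in their unshifted order. There is a Lie algebra homomorphism $\iota_a\colon\g^{(a)}\to\g$ sending $w_B$ to $w_{Bs}$ if $a\in B$, and to $w_B$ otherwise. We claim that $\Pi(u)=1$ also for
\begin{equation*}
u_B=\sum_{a\in B}[a,s]_+M^{(a)}_B.
\end{equation*}
Expand $\log\Pi(u)$ in Lie monomials. A nonzero monomial has pairwise disjoint supports, so it involves $s$ at most once. The monomials without $s$ add up to zero, by \eqref{groupWard} for $H$. Split the others according to the index $a$ in their factor $[a,s]_+$. Note that $M^{(a)}_B=M_B$ for $a\notin B$. So the sum multiplying $[a,s]_+$ is obtained by taking the logarithm of the shifted product \eqref{groupWard}, keeping the components whose support contains $a$, and applying $\iota_a$. It is therefore zero, which proves the claim.

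The lemma follows by comparing the two expressions for $u_H$, since $[s,H]=[n,s]$ and $M_H=M^{(n)}$.
\end{proof}

\begin{lem}\label{ambiguity} For $n\geq6$ there is a function $D$ with the properties listed in Theorem A (2).
\end{lem}
\begin{proof} For an ordering $\sigma=(\sigma_1,\dots,\sigma_n)$ of the legs put $h_j=[\{\sigma_1,\dots,\sigma_j\},\sigma_n]$ for $1\leq j\leq n-2$, and
\begin{equation*}
Z_\sigma=\sum_{\eps=\pm1}\Big(\min_{j\text{ odd}}\eps h_j\Big)_+\Big(\min_{j\text{ even}}(-\eps h_j)\Big)_+.
\end{equation*}
This is continuous and nonnegative. On a chamber all $h_j$ and all differences $h_j-h_i$ have constant sign, so $Z_\sigma$ is zero or $\pm h_ih_j$ there. We have $Z_\sigma>0$ precisely when the signs of the $h_j$ alternate strictly. In that case $h_{j-1}h_j<0$ shows that $\sigma_j$ is not soft, for $2\leq j\leq n-2$. So any soft leg belongs to $F_\sigma=\{\sigma_1,\sigma_{n-1},\sigma_n\}$. Therefore
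\begin{equation*}
D=\Big(\sum_{i<j}|[i,j]|\Big)^{n-6}\sum_{F_\sigma\cap F_\tau=\emptyset}Z_\sigma Z_\tau
\end{equation*}
vanishes whenever some leg is soft. It is symmetric, and has degree $n-2$ in the brackets on each chamber.

To see that $D\neq0$ choose $\sigma,\tau$ with $F_\sigma\cap F_\tau=\emptyset$. Let $c_0=c_{n-1}=c_n=0$ and $c_j=(-1)^j$ for $1\leq j\leq n-2$. Define $\la_i=(x_i,y_i)$ by $x_{\sigma_j}=y_{\tau_j}=c_j-c_{j-1}$. Then $\sum\la_i=0$. The $h_j$ equal $c_jy_{\sigma_n}$ for $\sigma$ and $-c_jx_{\tau_n}$ for $\tau$, where $|y_{\sigma_n}|=|x_{\tau_n}|=2$. Thus $Z_\sigma Z_\tau>0$.
\end{proof}

This completes the proof of Theorem A.

\section{Lower bounds}\label{lowerSection}

Put $m=n-1$. We will only need kinematics in which $\la_1,\dots,\la_m$ lie in an open half-plane. There the recursion collapses, by an argument from \cite{grav} Section IV.A which we recall.

\begin{lem}\label{halfplane} If the kinematics is generic and $\la_1,\dots,\la_m$ lie in an open half-plane through the origin, then
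\begin{equation*}
M=\sum_T\prod_{e=uv}|[u,v]|\ \Theta\big([A_e,I]\,[u,v]\big),
\end{equation*}
summing over trees with vertex set $I$, where $A_e$ is the side of $e$ containing $u$.
\end{lem}
\begin{proof} After a rotation we have $\la_X=\omega_X(z_X,1)$ with $\omega_X>0$ for every nonempty $X\subset I$. Then $[X,Y]=\omega_X\omega_Y(z_X-z_Y)$. Take a tree on a partition $P$ of $S$ with at least two blocks. Telescoping along its paths gives
\begin{equation*}
\sum_{e=XY}[A_e,S\setminus A_e]\,(z_X-z_Y)=\sum_{\{X,Y\}\subset P}[X,Y]\,(z_X-z_Y)>0.
\end{equation*}
So some edge has $\theta^S(A_e)[X,Y]>0$, and $W_P(-\theta^S)=0$. By \eqref{recursion}, $\bar M_S=\delta_{|S|,1}$, and only the partition into singletons contributes to $M$.
\end{proof}

A \emph{supply vector} is a regular $\theta=(\theta_1,\dots,\theta_m)$ whose positive entries come first. A tree on $I$ is \emph{feasible} for $\theta$ if $\theta(A_e)>0$ for each edge $e=uv$ with $u<v$. We introduce a polynomial in $\nu_1,\dots,\nu_m\in\R^2$,
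\begin{equation*}
Q_\theta(\nu)=\sum_{T\text{ feasible}}\ \prod_{uv\in T,\ u<v}[\nu_u,\nu_v].
\end{equation*}
Let $U_\theta$ be the open set of kinematics where $\la_1,\dots,\la_m$ have positive second coordinate, $[i,j]>0$ for $i<j\leq m$, and $[A,I]$ has the sign of $\theta(A)$ for $\emptyset\neq A\subsetneq I$.

\begin{lem}\label{chamberLemma} The set $U_\theta$ is nonempty, and $M=Q_\theta$ on $U_\theta$. In particular $Q_\theta$ is a chamber polynomial.
\end{lem}
\begin{proof} The point
\begin{equation}\label{basepoint}
\la^0_i=\begin{cases}(\theta_i,\ i\,\theta_i)&\text{if }\theta_i>0,\\ (\theta_i,\ (m+1-i)|\theta_i|)&\text{if }\theta_i<0\end{cases}
\end{equation}
lies in $U_\theta$, because the ratio of the two coordinates decreases with $i$, and $\la^0_I$ is a positive multiple of $(0,1)$. The equality follows from Lemma \ref{halfplane} and continuity.
\end{proof}

Thus $\theta$ selects a set of trees, and we are then free to specialize $Q_\theta$ at points $\nu$ far from $U_\theta$. We refer to the legs with $\theta_i<0$ as \emph{bins}. Our first specialization comes from transportation polytopes studied by Klee and Witzgall \cite{kw}. We bound its complexity by the partial derivative method of Nisan and Wigderson \cite{nw}.

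\begin{thm}\label{productThm} Let $n=264d+88$ with $d\geq1$. There is a supply vector $\theta$ such that any expression of $Q_\theta$ as a sum of products of linear combinations of brackets has at least $2^d$ terms.
\end{thm}
\begin{proof} Set $k=3d+1$ and $r=87k-1$, so $m=r+k$. Take $r$ \emph{items} with $\theta_i=k$ and $k$ bins with $\theta_j=-r$. This is regular since $r,k$ are coprime. Specialize $\nu_i=(x_i,0)$ for the items and $\nu_j=(0,1)$ for the bins. Only trees in which every edge joins an item to a bin survive, and such a tree has weight $\prod_i x_i^{\deg i}$.

\smallskip\noindent\textbf{The specialized polynomial.} Suppose that an item has degree $\delta\geq2$ in a surviving feasible tree. Removing it leaves branches $B_1,\dots,B_\delta$, containing $c_1,\dots,c_\delta$ bins, with $0<c_l<k$ and $\sum c_l=k$. The numbers $-\theta(B_l)$ are positive, add up to $k$, and are congruent to $-c_l$ modulo $k$. Hence $-\theta(B_l)=k-c_l$, so $\delta k-k=k$ and $\delta=2$. There are $r+k-1$ edges, so exactly $3d$ items have degree $2$ and the others are leaves.

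Such trees exist. Cut $[0,rk]$ into $r$ intervals of length $k$, and also into $k$ intervals of length $r$, and join an item to a bin when their intervals overlap. By coprimality this gives a tree, and $\theta(A_e)$ is the length of the overlap. By symmetry in the items, $Q_\theta$ specializes to a positive multiple of
\begin{equation*}
f=x_1\cdots x_r\ \mathrm{e}_{3d}(x_1,\dots,x_r),
\end{equation*}
where $\mathrm{e}_j$ is the elementary symmetric polynomial.

\smallskip\noindent\textbf{Counting derivatives.} Let $\partial(f)$ be the span of all partial derivatives of $f$, of all orders. Put $p=r-3d$ and $f_j=x_1\cdots x_p\,\mathrm{e}_j(x_1,\dots,x_p)$. By differentiating $f$ once or twice in each of its last $3d$ variables, and then setting them to zero, we obtain a nonzero multiple of every $f_j$ with $0\leq j\leq3d$. So $\dim\partial(f)\geq\dim E$, where $E=\sum_{j\leq3d}\partial(f_j)$.

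Let $g_i=x_i+\tau x_i^2$, so that $g_1\cdots g_p=\sum_jf_j\tau^j$. Let $\mathcal E$ be the $\R[\tau]$-span of the $x$-derivatives of this product. The coefficient of $\tau^{3d}$ in any element of $\mathcal E$ lies in $E$. Now
\begin{equation*}
g_i'=1+2\tau x_i,\qquad 4\tau^2g_i-2\tau g_i'+g_i''=4\tau^3x_i^2.
\end{equation*}
So whenever $\{1,\dots,p\}=K_0\sqcup K_1\sqcup K_2$ with $|K_2|=d$,
\begin{equation*}
\prod_{i\in K_0}g_i'\prod_{i\in K_1}g_i\prod_{i\in K_2}\tau^3x_i^2\in\mathcal E,\qquad\text{and hence}\qquad\prod_{i\in K_1}x_i\prod_{i\in K_2}x_i^2\in E.
\end{equation*}
Therefore $\dim\partial(f)\geq\binom pd2^{p-d}$.

Suppose that $Q_\theta$ is a sum of $R$ products as in the statement. By homogeneity we may keep only those with $n-2=p+6d$ factors. Each factor specializes to a linear form in $x$. The derivatives of a product of linear forms lie in the span of its subproducts, so $\dim\partial(f)\leq R\,2^{p+6d}$. Since $p\geq256d$ we get
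\begin{equation*}
R\geq\binom pd2^{-7d}\geq(p/d)^d\,2^{-7d}\geq2^d.\qedhere
\end{equation*}
\end{proof}

For the next result we use two standard facts. If the permanent has arithmetic circuits of polynomial size over $\R$, then $\mathrm{VP}=\mathrm{VNP}$ over $\R$ \cite{vnp}. Divisions can be removed from a circuit computing a real polynomial, at a cost polynomial in the size and the degree \cite{strassen}. The idea of encoding a knapsack condition with two bins goes back to Dyer's work on counting vertices of polytopes \cite{dyer}.

\begin{thm}\label{permanentThm} Let $n=N^2+3$ with $N\geq2$. Then $\per(x_{ab})_{a,b\leq N}$ is a linear combination of at most $4n$ polynomials $Q_\theta(\nu)$, with $\nu$ affine in $x$. If all chamber polynomials have arithmetic circuits of size $n^{O(1)}$, with or without divisions, then $\mathrm{VP}=\mathrm{VNP}$ over $\R$.
\end{thm}
\begin{proof} Let $K=N+1$ and $t=K+K^2+\dots+K^{2N}$. Take one item for each pair $(a,b)$, with supply $c_{ab}=K^a+K^{N+b}$. The total supply is $Nt$. There are no carries in base $K$, so a set $A$ of items has $c(A)=t$ precisely when it is the graph of a permutation. For $\eta=\pm\frac12$ add two bins with supplies $-t-\eta$ and $-(N-1)t+\eta$. The resulting vector $\theta_\eta$ is regular. Indeed a set containing exactly one bin has a non-integral sum, and any other proper nonempty set is a set of items or the complement of one.

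Specialize the bins to $(1,0)$ and $(0,1)$, and the items to $\eps\,(1,-x_{ab})$. An edge from the item $(a,b)$ to the first or second bin has weight $\eps x_{ab}$ or $\eps$ respectively. The edge between the bins has weight $1$. The power of $\eps$ in the weight of a tree is the sum of the degrees of the items. So the coefficient of $\eps^{N^2}$ comes from trees in which all items are leaves. In such a tree the bins are adjacent, and the tree is determined by the set $A$ of items attached to the first bin. It is feasible if and only if $c(A)>t+\eta$. Thus the coefficient of $\eps^{N^2}$ in $Q_{\theta_{-1/2}}-Q_{\theta_{1/2}}$ is
\begin{equation*}
\sum_{c(A)=t}\ \prod_{(a,b)\in A}x_{ab}=\per(x).
\end{equation*}
The degree in $\eps$ is less than $2n$, so this coefficient is a fixed linear combination of the values at $\eps=1,\dots,2n$. For the last assertion, remove the divisions and then specialize.
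\end{proof}

The supplies just used are exponentially large. To keep them small we use many bins. The encoding of matchings below follows the reductions to partition problems in \cite{gj}.

\begin{thm}\label{unaryThm} Computing $M$ from $\la_1,\dots,\la_n\in\Z^2$, written in unary, is $\#$P-hard under polynomial time Turing reductions.
\end{thm}
\begin{proof} Counting perfect matchings in bipartite graphs is $\#$P-complete \cite{valiant}. Let $\Gamma$ be a bipartite graph with both sides labelled by $1,\dots,N$, with $k$ edges and no isolated vertices. Put $K=2Nk+1$.

\smallskip\noindent\textbf{From matchings to packings.} For each vertex $v$ take $\deg v$ items, exactly one of which is marked. There are $r=2k$ items in all. Their sizes $a_i$ are
\begin{align*}
&K^4+uK^2+1\ \text{ if marked},&&K^4+uK^2\ \text{ otherwise},&&\text{at a left vertex }u,\\
&K^3+vK\ \text{ if marked},&&K^3+vK+1\ \text{ otherwise},&&\text{at a right vertex }v.
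\end{align*}
For each edge $j=uv$ take a bin of capacity $b_j=K^4+K^3+uK^2+vK+1$. A \emph{packing} is a map from items to bins which exceeds no capacity. Since $\sum a_i=\sum b_j$, it fills every bin exactly. There are no carries in base $K$, so this means that the bin $uv$ receives one item of $u$ and one of $v$, both marked or both unmarked. The bins with marked items form a perfect matching. Hence the number of packings is the number of perfect matchings times $\prod_{v\in\Gamma}(\deg v-1)!$.

\smallskip\noindent\textbf{From packings to a chamber polynomial.} List the items, then one additional leg called the \emph{hub}, then the bins. Give them the supplies
\begin{equation*}
(k+1)a_i,\qquad k,\qquad-(k+1)b_j-1
\end{equation*}
respectively, which add up to zero. Suppose that $\theta(A)=0$. Reducing modulo $k+1$ shows that the hub and all the bins lie together in $A$ or in its complement. The other set consists of items, so it is empty. Thus $\theta$ is a supply vector.

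Define $\nu(\eps)$ by sending the items to $(\eps,0)$, the hub to $(1,0)$ and the bins to $(0,1)$. A tree contributes to the coefficient of $\eps^r$ in $Q_\theta(\nu(\eps))$ only if every item is a leaf attached to a bin, and every bin is joined to the hub. The edges at the items satisfy the feasibility condition. If the items attached to bin $j$ have total size $\ell_j$, the condition for the edge from the hub to $j$ reads $(k+1)(\ell_j-b_j)-1<0$, that is $\ell_j\leq b_j$. So the coefficient of $\eps^r$ is the number of packings. By interpolation it is enough to compute $Q_\theta(\nu(\eps))$ for $\eps=1,\dots,m$.

\smallskip\noindent\textbf{From the chamber polynomial to the amplitude.} Fix such an $\eps$. Let $\la^0$ be the point \eqref{basepoint}, and let $\Lambda$ be the largest absolute value of a coordinate of $\la^0$ or $\nu(\eps)$. It is polynomially bounded in the size of $\Gamma$. Along the line $\la(t)=t\la^0+\nu(\eps)$, each inequality defining $U_\theta$ takes the form $q(t)>0$, where $q$ is an integer polynomial of degree $1$ or $2$ with positive leading coefficient. The absolute values of its other coefficients add up to at most $6m^2\Lambda^2$. So $\la(t)\in U_\theta$ for $t>6m^2\Lambda^2$, and then $M(\la(t))=Q_\theta(\la(t))$ by Lemma \ref{chamberLemma}.

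The polynomial $Q_\theta(\la(t))$ has degree less than $2m$ in $t$. We evaluate $M(\la(t))$ at the first $2m$ integers $t>6m^2\Lambda^2$, interpolate, and set $t=0$. Altogether we have counted the perfect matchings of $\Gamma$ using $2m^2$ values of $M$, all at integer spinors of polynomial size.
\end{proof}

\begin{rmk} The colour-ordered gluon amplitudes behave differently. Their recursion (\cite{gluon} equations (18)--(22)) runs over intervals of legs, and for a fixed interval each factor of a vertex depends only on two consecutive blocks. So at generic kinematics they can be evaluated in polynomial time by dynamic programming.
\end{rmk}

\end{document}
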